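\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,total={6in,23.7cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\PP{\mathbf{P}}
\newcommand\EE{\mathbf{E}}
\newcommand\cW{\mathcal{W}}
\newcommand\cG{\mathcal{G}}
\newcommand\cT{\mathcal{T}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\one{\mathbf{1}}
\newcommand\dd{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Rarefaction waves and locked states]{Rarefaction waves and locked states\\ in the multidimensional Euler alignment system}
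\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of entropy solutions to the pressureless Euler alignment system in any dimension, with no smallness, sign or non-vacuum condition.
On $\R^d$, with the kernel $|x|^{-d-\alpha}$, $\alpha\in(0,2)$, the velocity approaches the rarefaction wave $x/t$ and the rescaled density has a limit. The optimal uniform rate is $t^{-1+1/(d+\alpha)}$ if $d+\alpha<3$. It jumps to $t^{-1/2}$ when $d+\alpha\geq3$.

On the torus, with a kernel of arbitrarily short range, every solution splits into finitely many asymptotically rigid flocks separated by vacuum. If $r^2\varphi(r)$ is integrable at the origin, their velocities converge, so locked states are the only obstruction to alignment.
\end{abstract}

\subjclass[2020]{35Q35; 35B40; 35R11; 76N10; 92D25}
\keywords{Pressureless Euler alignment system, singular kernel, rarefaction waves, optimal rates, local communication, locked states}

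\maketitle

\section{Introduction}

\subsection*{Main results of this work}
The subject of this paper is the large time behavior of the system
\begin{equation}\label{EA}
\begin{aligned}
\rho_t+\nabla\cdot(\rho u)&=0,\\
(\rho u)_t+\nabla\cdot(\rho u\otimes u)&=\rho\int_\Omega\varphi(|x-y|)\big(u(y,t)-u(x,t)\big)\rho(y,t)\dd y,
\end{aligned}
\end{equation}
posed on $\Omega=\R^d$ or $\Omega=\T^d=\R^d/\mathbb Z^d$, with total mass one.

On the whole space we take the strongly singular kernel
\begin{equation}\label{power}
\varphi(r)=r^{-\beta},\qquad \beta=d+\alpha,\qquad \alpha\in(0,2).
\end{equation}
Theorem \ref{thm:rare} states that every entropy solution (of finite Riesz energy, if $\beta\geq3$) becomes a rarefaction wave. More precisely, there is a probability measure $\mu$ such that
\[
\int\Big|u-\frac xt\Big|\rho\dd x+W_1\big(t^d\rho(t\,\cdot,t),\mu\big)\leq Ct^{-\gamma},
\qquad
\gamma=\begin{cases}1-1/\beta,&\beta<3,\\ 1/2,&\beta\geq3.\end{cases}
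\]
Both exponents are optimal, by Theorem \ref{thm:opt}. The exponent thus drops from $2/3$ to $1/2$ at $\beta=3$. The reason is that, from this value on, a thread of negligible mass can transmit momentum across a macroscopic distance.

On the torus we allow any continuous nonincreasing kernel, in particular one with a small support. By Theorem \ref{thm:torus}, the density approaches a sum of finitely many moving copies of fixed profiles, which no longer communicate. If $\int_0^1r^2\varphi(r)\dd r<\infty$, each of them acquires a constant velocity. For such kernels, all solutions align if and only if the range of $\varphi$ exceeds $\sqrt{d-1}/2$.

\subsection*{Cucker--Smale model and Euler alignment system}
System \eqref{EA} is the hydrodynamic version, derived in \cite{HT}, of the Cucker--Smale model \cite{CS}
\begin{equation}\label{CS}
\dot x_i=v_i,\qquad \dot v_i=\sum_{j\neq i}m_j\varphi(|x_i-x_j|)(v_j-v_i).
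\end{equation}
The monograph \cite{Sbook} surveys the field. Flocking is unconditional when $\int^\infty\varphi=\infty$, see \cite{HL}. Neither kernel \eqref{power} nor a compactly supported kernel is of this type.

In dimension one, the quantity $G=u_x-\Lambda^\alpha\rho$ solves a continuity equation. The regularity theory of \cite{ST,DKRT} rests on this fact. So does the work of Cygan and Karch \cite{CK}, which is our starting point. For $d=1$, $\alpha\in(0,1)$ and data with $b\rho_0\leq G_0\leq a\rho_0$, $b>0$, they obtained convergence of the rescaled velocity to a rarefaction wave, without a rate. The same structure underlies the description of clusters for locally integrable kernels in \cite{LT}, and it extends to unidirectional flows \cite{TX}. It is lost for general flows in dimension $d\geq2$.

For local kernels on the torus, Dietert and Shvydkoy \cite{DS} proved that velocities align when $d=1$. When $d\geq2$ there are \emph{locked states}, in which groups with different velocities never come within range of each other \cite{DS,Sgen}. Alignment results therefore assume connectivity or lower bounds on the density, as in \cite{MPT,Tad}. We know of no earlier description of the remaining solutions.

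Our two main tools have the following antecedents. The first is a monotonicity formula of the pseudo-conformal type known for the Vlasov--Poisson system \cite{IR,Per}. For bounded kernels, moments of $x-tv$ were used by Chen and Yin \cite{CY}. Our formula includes the Riesz energy, which is the collision functional of \cite{CCMP}, and bounds it uniformly in time. The bound in \cite{DS} grows linearly.

The second tool is a lower bound on the dissipation of $\iint|v-v'|$. This functional is shown to decrease in \cite{DS}, with a dissipation bound that degenerates as the number of agents grows. Convex Lyapunov functionals for a continuum of agents appear in \cite{HO}. We bound the dissipation from below by an integral over \emph{triples} of agents, with constant one.

\subsection*{Explicit solutions with Barenblatt profiles}
Let $\Phi$ be the probability density proportional to $(1-|x|^2)_+^{\alpha/2}$. By \cite{Get,BIK}, there is $c>0$ such that
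\[
\mathrm{p.v.}\int |x-y|^{-\beta}(y-x)\Phi(y)\dd y=-cx\qquad\text{for }|x|<1.
\]
Therefore $\rho=R^{-d}\Phi(x/R)$, $u=x\dot R/R$ solves \eqref{EA}--\eqref{power} whenever $\ddot R=-cR^{-\beta}\dot R$, that is,
\begin{equation}\label{explicit}
\dot R=k+\frac{c}{\beta-1}R^{1-\beta},\qquad k\in\R.
\end{equation}
If $k>0$, the solution disperses and $\mu$ is a dilation of $\Phi$. If $k<0$, it converges to a flock. If $k=0$, then $R^\beta$ is an increasing affine function of $t$, and $\mu=\delta_0$.

\subsection*{Notation}
From now on a subscript $t$ denotes the value at time $t$, and $\tau=1+t$. On the torus, $|x-y|$ is the geodesic distance. For two points $(x,v)$, $(x',v')$ we put $r=|x-x'|$ and $\delta g=g(x,v)-g(x',v')$. The largest distance among three positions is $\Delta$. The symbols $\int$, $\iint$, $\iiint$ without a measure refer to $f_t$, $f_t^{\otimes2}$, $f_t^{\otimes3}$, where $f_t$ is the solution under study. We write $W_p$ for the Wasserstein distance. The constants $c,C>0$ may change within a computation.

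\section{Results and comments}

\subsection*{Statement of the problem}
The kernel $\varphi:(0,\infty)\to[0,\infty)$ is always continuous, nonincreasing and not identically zero. Its \emph{range} is $r_0=\sup\{r:\varphi(r)>0\}\in(0,\infty]$. We set $\varphi(0)=\varphi(0+)$ and $\infty\cdot0=0$.

We identify a pair $(\rho,u)$ with the measure $f_t=\rho_t(\mathrm dx)\,\delta_{u(x,t)}(\mathrm dv)$. The proofs do not use this special form, so we allow general measures.

\begin{definition}\label{def}
Let $f_0$ be a probability measure on $\Omega\times\R^d$ with finite second moments. A Borel family $(f_t)_{t>0}$ of probability measures is an entropy solution with datum $f_0$ if the following conditions hold.
\begin{itemize}
\item The second moments of $f_t$ belong to $L^\infty_{\rm loc}([0,\infty))$, and
\begin{equation}\label{integrable}
\iint\varphi(r)\big(|\delta v|^2+r|\delta v|\big)\in L^1_{\rm loc}([0,\infty)).
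\end{equation}
\item The inequality
\begin{equation}\label{entropy}
\frac{\mathrm d}{\mathrm dt}\int\eta\leq\int(\partial_t\eta+v\cdot\nabla_x\eta)-\frac12\iint\varphi(r)\,\delta(\nabla_v\eta)\cdot\delta v
\end{equation}
holds in the sense of distributions on $[0,\infty)$, with initial value $\int\eta(\cdot,0)\dd f_0$. Here $\eta(x,v,t)$ is any $C^1$ function, convex in $v$, such that $\nabla_v\eta$ is Lipschitz in $(x,v)$ and $\eta$, $\partial_t\eta$, $v\cdot\nabla_x\eta$ grow at most quadratically, locally uniformly in $t$.
\end{itemize}
The density $\rho_t$ is the $x$-marginal of $f_t$, and $u(x,t)$ is the conditional mean of $v$ given $x$.
\end{definition}

For $f_t=\rho_t\delta_u$, the functions $\eta$ affine in $v$ give the weak form of \eqref{EA}. The remaining ones express the dissipation of convex entropies. Classical solutions with enough decay, solutions \eqref{explicit}, and empirical measures of classical solutions of \eqref{CS} all satisfy \eqref{entropy} with equality.

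The choice $\eta=|v|^2$ gives, for almost all $t$,
\begin{equation}\label{energy}
\int|v|^2+\int_0^tD\dd s\leq E_0:=\int|v|^2\dd f_0,\qquad D=\iint\varphi(r)|\delta v|^2 .
\end{equation}
We use the narrowly continuous representative of $\rho_t$. By the superposition principle \cite[Thm.~8.2.1]{AGS}, there is a probability measure $\PP$ on locally absolutely continuous paths $X:[0,\infty)\to\Omega$ such that $X_t$ has law $\rho_t$ and $\dot X_t=u(X_t,t)$ almost everywhere. We fix any such $\PP$ and write $\EE$ for its expectation.

\subsection*{Rarefaction waves}
For $\beta>2$, the Riesz energy is
\[
\cW(t)=\frac1{\beta-2}\iint_{r>0}r^{2-\beta}.
\]
Since $\beta-2<d$, it is finite for every bounded density.

\begin{theorem}[Rarefaction waves]\label{thm:rare}
Consider an entropy solution on $\R^d$, $d\geq1$, with kernel \eqref{power}. Suppose that one of the following holds:
\begin{itemize}
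\item[(a)] $\beta<3$, and put $p=1$, $\gamma=1-1/\beta$, $K=C(d,\beta)\big(1+\int|x-v|\dd f_0\big)$;
\item[(b)] $\beta>2$, $\cW(0)<\infty$, and put $p=2$, $\gamma=1/2$, $K^2=\cW(0)+\int|x-v|^2\dd f_0$.
\end{itemize}
Then
\begin{equation}\label{hubble}
\|u(\cdot,t)-x/\tau\|_{L^p(\rho_t)}\leq K\tau^{-\gamma}\qquad\text{for almost all }t>0.
\end{equation}
The limit $V=\lim_{t\to\infty}X_t/t$ exists for $\PP$-almost every path. If $\mu$ is its law and $\widetilde\rho_t$ is the image of $\rho_t$ under $x\mapsto x/\tau$, then
\begin{equation}\label{densityrate}
W_p(\widetilde\rho_t,\mu)\leq\|X_t/\tau-V\|_{L^p(\PP)}\leq\gamma^{-1}K\tau^{-\gamma}\qquad\text{for all }t\geq0 .
\end{equation}
In case {\rm(b)} we also have $\cW(t)\leq K^2$ for all $t\geq0$.
\end{theorem}

In particular, as $\lambda\to\infty$, the rescaled density $\lambda^d\rho(\lambda x,\lambda t)$ converges to the image $\overline\rho_t$ of $\mu$ under $v\mapsto tv$. The rescaled momentum converges to $(x/t)\overline\rho_t$.

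\begin{theorem}[Optimality]\label{thm:opt}
\begin{itemize}
\item[(a)] If $\beta<3$, then for solution \eqref{explicit} with $k=0$ the left-hand sides of \eqref{hubble} and \eqref{densityrate} are at least $ct^{-1+1/\beta}$ for large $t$.
\item[(b)] If $\beta\geq3$, there are $c,C>0$ with the following property. For every $T\geq C$ there is a solution of \eqref{CS} with $\sum m_i=1$, $|x_i(0)|+|v_i(0)|\leq C$ and $\cW(0)\leq C$, such that $W_1(\widetilde\rho_T,\mu)\geq cT^{-1/2}$.
\end{itemize}
\end{theorem}

Since \eqref{densityrate} follows from \eqref{hubble} by integration, part (b) shows that neither bound can be improved to $o(t^{-1/2})$ uniformly for bounded $K$. We make no claim of optimality for each individual solution.

\begin{remark}
The measure $\mu$ depends on more than the mass of the datum. For a smooth dispersing solution on the line, $\int_{-\infty}^xG$ is constant along trajectories and differs from $u$ by a term that tends to zero. Thus $\mu$ is the image of $\rho_0$ under $x\mapsto\int_{-\infty}^xG_0$. This agrees with the uniform profile stated in \cite{CK} only when $G_0/\rho_0$ is constant.
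\end{remark}

\subsection*{Locked states}

\begin{theorem}[Asymptotic behavior on the torus]\label{thm:torus}
Consider an entropy solution on $\T^d$.

{\rm(i)} There are finitely many measures $\overline\rho^{\,1},\dots,\overline\rho^{\,n}$, with masses $m_j>0$ and supports $S_j$, locally absolutely continuous curves $x_j(t)$, and a decomposition $\rho_t=\sum_j\rho^j_t$ into nonnegative solutions of the continuity equation with velocity $u$, such that
\begin{gather}
\rho^j_t(\cdot+x_j(t))\to\overline\rho^{\,j}\quad\text{narrowly as }t\to\infty,\label{shape}\\
\int_T^{T+1}\!\!\int|u-\dot x_j|\dd\rho^j_t\dd t\to0\quad\text{as }T\to\infty,\label{inner}\\
\liminf_{t\to\infty}\big|(x_j(t)+y)-(x_k(t)+y')\big|\geq r_0\quad\text{for }j\neq k,\ y\in S_j,\ y'\in S_k.\label{separation}
\end{gather}
Moreover, $n\leq C(d)\max(1,r_0^{-d})$.

{\rm(ii)} If $\int_0^1r^2\varphi(r)\dd r<\infty$, there are $V_1,\dots,V_n\in\R^d$ such that
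\[
\int_T^{T+1}|\dot x_j-V_j|\dd t\to0\qquad\text{as }T\to\infty .
\]
Hence every limit point of the time translates of $\rho$ is a locked state: it has the form $\sum_j\overline\rho^{\,j}(\cdot-z_j-tV_j)$, and the sets $z_j+tV_j+S_j$ are at mutual distance at least $r_0$ for all $t\in\R$.
\end{theorem}

\begin{corollary}\label{cor}
{\rm(i)} If $\limsup_{t\to\infty}\inf_x\rho_t(B(x,s))>0$ for some $s<r_0/2$, then $n=1$.

{\rm(ii)} Let $\int_0^1r^2\varphi(r)\dd r<\infty$ and $\overline v=\int v\dd f_0$. Every entropy solution on $\T^d$ satisfies $\operatorname{ess\,lim}_{t\to\infty}\int|v-\overline v|^2=0$ if and only if $r_0>\sqrt{d-1}/2$.
\end{corollary}

\subsection*{Comments on the class of solutions}
We do not prove that entropy solutions exist for all data. For kernel \eqref{power}, weak solutions with general data are constructed in \cite{FP} when $\beta<2$, and conditionally when $\beta=2$. For large $\beta$ we do not know whether limits of particle solutions satisfy the momentum equation. Our description of their large time behavior does not depend on the answer.

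\begin{proposition}\label{prop:limit}
Let $\varphi$ be given by \eqref{power}. Let $\rho_0$ be an atomless probability measure on $\R^d$, with $\cW(0)<\infty$ if $\beta\geq3$, and let $x,u_0\in L^2(\rho_0)$. Solve \eqref{CS} with $m_i=1/N$, with $x_i(0)$ drawn independently from $\rho_0$, and with $v_i(0)=u_0(x_i(0))$. Almost surely, the empirical densities and momenta have limit points $(\rho,\rho u)$ as $N\to\infty$, and each of them satisfies the conclusions of Theorem \ref{thm:rare}.
\end{proposition}

\section{Auxiliary results involving triples of agents}

In this section $\Omega$ is either domain, and $\nu_t$ is the $v$-marginal of an entropy solution $f_t$.

\begin{lemma}\label{lem:convex}
After removing a null set of positive times, $t\mapsto\int\eta\dd\nu_t$ is nonincreasing on $[0,\infty)$ for every convex Lipschitz $\eta$. Along the remaining times, $|v|^2$ is uniformly integrable and $\nu_t$ converges narrowly as $t\to\infty$.
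\end{lemma}

\begin{proof}
Apply \eqref{entropy} to a countable family of smooth convex functions of $v$, dense among convex $1$-Lipschitz functions in the locally uniform topology. Apply it also to $(|v|-M)_+^2$, $M\in\mathbb N$. This gives the monotonicity and the uniform integrability. Every $\psi\in C^2_c$ is the difference of the convex Lipschitz functions $\psi+C\sqrt{1+|v|^2}$ and $C\sqrt{1+|v|^2}$, for large $C$. Hence $\int\psi\dd\nu_t$ converges.
\end{proof}

Define
\[
\cG(t)=\iint|\delta v|,\qquad \cT(t)=\iiint\varphi(\Delta)\,|v_1-v_2| .
\]

\begin{proposition}\label{prop:triple}
We have $\cG'\leq-\cT$ in $\mathcal D'(0,\infty)$, and $\int_0^\infty\cT\dd t\leq\cG(0)$.
\end{proposition}

\begin{proof}
Let $g(w)=\sqrt{\sigma^2+|w|^2}$, $\sigma>0$, and $B(t,s)=\int g*\nu_s\dd\nu_t=B(s,t)$. We double the time variable, as in Kruzhkov's method. Take $0\leq\chi\in C_c^\infty(0,\infty)$ and an even mollifier $k_\varepsilon$, and put
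\[
\zeta(t,s)=\chi\big(\tfrac{t+s}2\big)k_\varepsilon(t-s),\qquad
\eta(v,t)=\int_0^\infty\zeta(t,s)(g*\nu_s)(v)\dd s .
\]
Since $B$ and $\zeta$ are symmetric, we may replace $\partial_t\zeta$ by $\frac12(\partial_t+\partial_s)\zeta$ when integrating against $B$. Thus \eqref{entropy} gives
\[
\int_0^\infty\!\!\int_0^\infty\chi'\big(\tfrac{t+s}2\big)k_\varepsilon(t-s)B(t,s)\dd s\dd t\geq\int_0^\infty\!\!\iint\varphi(r)\,\delta(\nabla_v\eta)\cdot\delta v\dd t .
\]
The functions $g*\nu_s$ and their gradients are uniformly Lipschitz. By Lebesgue's differentiation theorem, for almost every $t$ and all $v$, we therefore have $\eta\to\chi\,g*\nu_t$ and $\nabla_v\eta\to\chi\nabla g*\nu_t$ as $\varepsilon\to0$. Dominated convergence on the left and Fatou's lemma on the right yield
\begin{equation}\label{doubling}
\int_0^\infty\chi'(t)B(t,t)\dd t\geq\int_0^\infty\chi\iiint\varphi(|x_1-x_2|)A_{123}\dd t .
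\end{equation}
Here $v_{ij}=v_i-v_j$, $n_{ij}=\nabla g(v_{ij})=-n_{ji}$, and $A_{ijk}=v_{ij}\cdot(n_{ik}-n_{jk})$.

Convexity of $g$ gives $A_{ijk}\geq0$. So \eqref{doubling} remains true with $\varphi(|x_1-x_2|)$ replaced by the smaller weight $\varphi(\Delta)$, which is symmetric in the three agents. Collecting the coefficients of $n_{12}$, $n_{23}$, $n_{31}$, we find
\[
A_{123}+A_{231}+A_{312}=v_{12}\cdot n_{12}+v_{23}\cdot n_{23}+v_{31}\cdot n_{31}.
\]
Hence $\iiint\varphi(\Delta)A_{123}=\iiint\varphi(\Delta)\,v_{12}\cdot n_{12}$, which increases to $\cT$ as $\sigma\to0$. This proves the first claim. Lemma \ref{lem:convex}, used once in each variable, gives $\cG(t)\leq\cG(0)$, and the second claim follows.
\end{proof}

To pass from triples to pairs, we use the mass of the lens between two points,
\[
\omega=\omega_t(x,x')=\rho_t\{y:\ |y-x|\leq r,\ |y-x'|\leq r\}.
\]
If the third position lies in this lens, then $\Delta=r$. Therefore
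\begin{equation}\label{heavy}
\iint\varphi(r)\,\omega\,|\delta v|\leq\cT .
\end{equation}
Pairs with a light lens are rare, whatever the density.

\begin{lemma}\label{lem:lens}
Let $R,\kappa>0$, $\theta(r)=\min(1,r/R)$ and $I(R)=\int_0^\infty\varphi(r)\theta(r)^2\dd r$. Then
\[
\iint\varphi(r)\,r\,\theta(r)\,\one_{\{\kappa\omega\leq\theta(r)\}}\leq C(d)\,\kappa^{-1}I(R).
\]
\end{lemma}

\begin{proof}
We claim that $\rho_t^{\otimes2}\{s\leq r<2s,\ \omega\leq\lambda\}\leq C(d)\lambda$ for all $s,\lambda>0$. Fix $x'$ and cover $B(x',2s)$ by $C(d)$ Borel sets $Q$ of diameter at most $s$. Let $F_Q(r)=\rho_t\{y\in Q:|y-x'|\leq r\}$. If $x\in Q$ and $|x-x'|\geq s$, then $\omega\geq F_Q(|x-x'|)$. As $F_Q$ is the distribution function of $|x-x'|$ on $Q$,
\[
\rho_t\{x\in Q:\ F_Q(|x-x'|)\leq\lambda\}\leq\lambda .
\]
Summation over $Q$ and integration in $x'$ prove the claim.

Taking $\lambda=\theta(2s)/\kappa$, we see that the region $s\leq r<2s$ contributes at most
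\[
C\kappa^{-1}\varphi(s)\,s\,\theta(2s)^2\leq C\kappa^{-1}\int_{s/2}^s\varphi\,\theta^2\dd r .
\]
It remains to sum over $s=2^k$, $k\in\mathbb Z$.
\end{proof}

\section{Convergence to rarefaction waves}

Throughout this section $\Omega=\R^d$ and $\varphi(r)=r^{-\beta}$. The function $Z=x-\tau v$ satisfies $\partial_tZ+v\cdot\nabla_xZ=0$.

\subsection{Decay estimates}

\begin{proposition}\label{prop:mono}
If $\beta>2$ and $\cW(0)<\infty$, then $\cW$ is continuous and, for almost all $t$,
\[
\frac1\tau\int|Z|^2+\cW(t)\leq\int|x-v|^2\dd f_0+\cW(0).
\]
\end{proposition}

\begin{proof}
Let $r_t$ be the distance between two independent paths with law $\PP$. By \eqref{integrable} and Jensen's inequality, $\EE\int_0^T\one_{\{r_t>0\}}r_t^{1-\beta}|\dot r_t|\dd t<\infty$. So, almost surely, $r_t^{2-\beta}$ is bounded on each component of $\{t\in[0,T]:r_t>0\}$. It follows that $r_t$ either vanishes identically or never vanishes. Integrating the derivative of $r_t^{2-\beta}$ over pairs of the second kind gives
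\[
\cW(t)=\cW(0)-\int_0^t\!\!\iint\varphi(r)\,\delta x\cdot\delta v\dd s .
\]
Now take $\eta=|Z|^2/\tau$ in \eqref{entropy}. Since $\nabla_v\eta=-2Z$,
\[
\frac{\mathrm d}{\mathrm dt}\int\frac{|Z|^2}\tau\leq-\int\frac{|Z|^2}{\tau^2}+\iint\varphi(r)(\delta x-\tau\delta v)\cdot\delta v\leq-\cW' .\qedhere
\]
\end{proof}

Among all the entropy inequalities, this proof uses only the one for the kinetic energy.

\begin{proposition}\label{prop:L1}
If $1<\beta<3$, then for almost all $t$,
\[
\int|Z|\leq C\tau^{1/\beta}+C\tau^{1/6}\int|x-v|\dd f_0,\qquad C=C(d,\beta).
\]
\end{proposition}

\begin{proof}
Put $R=\tau^{1/\beta}$, so that $\dot R\leq R/\tau$ and $I(R)=CR^{1-\beta}=CR/\tau$. Let $\kappa=1/26$ and
\[
h=\sqrt{R^2+|Z|^2},\qquad q=Z/h,\qquad H(t)=\int h .
\]
Inequality \eqref{entropy} with $\eta=h$ gives
\[
H'\leq\frac R\tau+\frac12\iint\varphi(r)\,Y,\qquad Y=\delta q\cdot\tau\delta v=\delta q\cdot\delta x-\delta q\cdot\delta Z .
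\]
The Hessian of $h$ with respect to $Z$ lies between $0$ and $R^{-1}\mathrm{Id}$, hence $\delta q\cdot\delta Z\geq R|\delta q|^2$. If $Y>0$, this forces $|\delta q|\leq r/R$. Since also $|\delta q|\leq2$, in all cases
\[
\tfrac12Y\leq\theta(r)\min(r,\tau|\delta v|)\leq\kappa\tau\omega|\delta v|+r\,\theta(r)\one_{\{\kappa\omega\leq\theta(r)\}} .
\]
By \eqref{heavy} and Lemma \ref{lem:lens},
\begin{equation}\label{H}
H'\leq\kappa\tau\cT+CR/\tau .
\end{equation}

To absorb the first term we use the corrector $F=\iint(\tau|\delta v|-r)$. It satisfies $|F|\leq\iint|\delta Z|\leq2H$. Put $e=\delta x/r$ for $r>0$ and $e=0$ for $r=0$. Differentiation along paths gives $\frac{\mathrm d}{\mathrm dt}\iint r=\iint e\cdot\delta v$. Moreover,
\[
\tau(|\delta v|-e\cdot\delta v)=|\delta x-\delta Z|-r+e\cdot\delta Z\leq2|\delta Z| .
\]
Proposition \ref{prop:triple} therefore yields
\begin{equation}\label{F}
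F'\leq4H/\tau-\tau\cT .
\end{equation}

The function $J=H+\kappa F$ lies between $\frac{12}{13}H$ and $\frac{14}{13}H$. By \eqref{H} and \eqref{F},
\[
J'\leq\frac J{6\tau}+C\tau^{1/\beta-1}\qquad\text{in }\mathcal D'(0,\infty).
\]
Also $\operatorname{ess\,lim\,sup}_{t\to0}H(t)\leq H(0)\leq1+\int|x-v|\dd f_0$, by \eqref{integrable} and \eqref{entropy}. Multiply by $\tau^{-1/6}$ and integrate, using $1/\beta>1/6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rare}]
Estimate \eqref{hubble} and the bound on $\cW$ follow from the last two propositions and Jensen's inequality. Along paths, $\frac{\mathrm d}{\mathrm dt}(X_t/\tau)=(u(X_t,t)-X_t/\tau)/\tau$. By Minkowski's inequality,
\[
\Big\|\int_t^\infty\Big|\frac{\mathrm d}{\mathrm ds}\frac{X_s}{1+s}\Big|\dd s\Big\|_{L^p(\PP)}\leq K\int_t^\infty(1+s)^{-1-\gamma}\dd s=\gamma^{-1}K\tau^{-\gamma}.
\]
This gives both the existence of $V$ and \eqref{densityrate}.
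\end{proof}

\subsection{Optimality of the rates}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
In case (a), $R\sim ct^{1/\beta}$ and $\dot R\sim R/(\beta t)$. The two quantities in question are constant multiples of $|\dot R-R/\tau|$ and $R/\tau$, which proves the claim.

In case (b) we have $d\geq2$. We join two heavy particles by a folded thread of light ones, of length $L\approx\sqrt T$. The heavy particles start slightly above their mutual escape velocity. The thread holds them back, but only after they have covered a distance of order $L$. Constants without a subscript $L$ depend only on $\beta$.

\emph{Step 1. Positions and masses.}
Given a large $L$, take a smooth graph over the first axis, of length $L$, which lies in a unit square and joins $0$ to $e_1$. Let $\Gamma:[0,L]\to\R^d$ be its arclength parametrization. For an integer $N$, large in terms of $L$, put
\[
\ell=\frac LN,\qquad h_N=\sum_{n=1}^Nn^{2-\beta},\qquad \lambda=\Big(\frac{\ell^{\beta-3}}{Lh_N}\Big)^{1/2},\qquad g=\lambda^{1/(\beta-2)} .
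\]
As $N\to\infty$, we have $\lambda\to0$, $g\to0$ and $g/(\sqrt N\ell)\to\infty$. Indeed, $g$ is of order $N^{-(\beta-3)/(2\beta-4)}$ if $\beta>3$, and of order $(\log N)^{-1/2}$ if $\beta=3$.

The initial positions are $z_i=\Gamma(s_i)$. Light particles have mass $\lambda\ell$, and their parameters $s_i$ are the multiples of $\ell$ in $[g,L-g]$. The heavy particles have parameters $s_-=0$, $s_+=L$ and a common mass $M$, chosen so that the total mass is one. Thus $M\to1/2$.

Let $\sum'$ denote a sum over unordered pairs other than $\{+,-\}$. For large $N$,
\begin{equation}\label{stiff}
{\sum}'m_im_j|z_i-z_j|^{-\beta}(s_i-s_j)^2\leq C_1 .
\end{equation}
To see this, choose $c_L>0$ such that $|z_i-z_j|\geq|s_i-s_j|/2$ whenever $|s_i-s_j|\leq c_L$. Such pairs of light particles contribute at most $2^\beta N(\lambda\ell)^2\ell^{2-\beta}h_N=2^\beta$. Such pairs containing a heavy particle contribute at most $C\lambda\int_{g/2}^Ls^{2-\beta}\dd s$, which tends to zero. All other pairs contribute at most $C_L\lambda$. Since $|z_i-z_j|\leq|s_i-s_j|$, estimate \eqref{stiff} also gives $\cW(0)\leq C$.

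\emph{Step 2. Every cut of the thread is costly.}
If a set $\cI$ of particles contains $+$ but not $-$, then
\begin{equation}\label{cut}
{\sum_{i\in\cI,\,j\notin\cI}}'\ m_im_j|s_i-s_j|^{1-\beta}\geq\frac{c_1}L .
\end{equation}
For $n\leq\sqrt N$, divide the light particles into $n$ classes according to $s_i/\ell$ modulo $n$. Call a class \emph{pure} if it lies in $\cI$ or in its complement. A pure class is separated by $\cI$ from one of the heavy particles. At least $g/(2n\ell)$ of its members are within arclength $2g$ of that particle. So the class contributes at least $c\lambda g^{2-\beta}/n=c/n$.

If for some $n$ at least half of the classes are pure, the sum is at least $c$. Otherwise, for each $n\leq\sqrt N$, at least $n/2$ pairs with $|s_i-s_j|=n\ell$ are separated. The sum is then at least
\[
\tfrac12\lambda^2\ell^{3-\beta}\sum_{n\leq\sqrt N}n^{2-\beta}\geq c\lambda^2\ell^{3-\beta}h_N=c/L .
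\]

\emph{Step 3. The dynamics.}
Put $\kappa=c_1/(\beta-1)$. The initial velocities are $w_ie_1$, where $w_i=0$ for light particles and
\[
Mw_+=-Mw_-=\frac{M^2}{\beta-1}+\frac\kappa L .
\]
Define $G_{ij}$ by $G_{ij}(0)=G_{ij}'(0)=0$ and $G_{ij}''(y)=|z_i-z_j+ye_1|^{-\beta}$, on the largest interval around $0$ where the last expression is finite. Then $G_{ij}(y)=G_{ji}(-y)$ is convex and nonnegative, and it blows up at a finite endpoint. Let $y(t)$, with $y(0)=0$, solve
\begin{equation}\label{gradient}
m_i\dot y_i=m_iw_i-\sum_{j\neq i}m_im_jG_{ij}'(y_i-y_j)=-\partial_i\cF(y).
\end{equation}
Computing $G_{+-}$ explicitly, we may take
\[
\cF(y)=\frac{M^2(1+y_+-y_-)^{2-\beta}}{(\beta-1)(\beta-2)}-\frac\kappa L(y_+-y_-)+{\sum}'m_im_jG_{ij}(y_i-y_j).
\]
This convex gradient flow is global. Differentiating \eqref{gradient} shows that $x_i=z_i+y_ie_1$ solves \eqref{CS}.

\emph{Step 4. We have $\mu=\delta_0$.}
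By Theorem \ref{thm:rare}, the limits $V_i=\lim y_i/t$ exist, and $\sum m_iV_i=0$. Suppose that $\cI=\{i:V_i>0\}$ is not empty. For $i\in\cI$ and $j\notin\cI$ we have $y_i-y_j\to\infty$, and
\[
G_{ij}'(\infty)\geq\int_0^\infty(|s_i-s_j|+y)^{-\beta}\dd y=\frac{|s_i-s_j|^{1-\beta}}{\beta-1}.
\]
Sum \eqref{gradient} over $\cI$ and let $t\to\infty$. This gives
\[
0<\sum_{i\in\cI}m_iw_i-\sum_{i\in\cI,\,j\notin\cI}m_im_jG_{ij}'(\infty).
\]
Hence $\cI$ contains $+$ but not $-$. Since $G_{+-}'(\infty)=1/(\beta-1)$, estimate \eqref{cut} bounds the right-hand side by $\kappa/L-c_1/((\beta-1)L)=0$. This is a contradiction.

\emph{Step 5. The heavy particles travel far.}
Every convex gradient flow starting at $0$ satisfies
\[
\cF(y(T))\leq\cF(\widehat y)+\frac1{2T}\sum m_i\widehat y_i^{\,2}\qquad\text{for all }\widehat y .
\]
Choose $\widehat y_i=\sigma s_i$ with $\sigma=\kappa/C_1$, and $T=4L^2/C_1$. The first coordinate of $\Gamma$ is increasing, so this displacement increases all distances. Therefore $G_{ij}(\widehat y_i-\widehat y_j)\leq\frac12\sigma^2|z_i-z_j|^{-\beta}(s_i-s_j)^2$. By \eqref{stiff}, for large $L$,
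\[
-\frac\kappa L\big(y_+(T)-y_-(T)\big)\leq\cF(y(T))\leq C(\sigma L)^{2-\beta}-\kappa\sigma+\frac{\kappa\sigma}2+\frac{\kappa\sigma}8\leq-\frac{\kappa\sigma}4 .
\]
We conclude that $W_1(\widetilde\rho_T,\delta_0)\geq M\sigma L/(4(1+T))\geq cT^{-1/2}$.
\end{proof}

\section{Asymptotic behavior on the torus}

\subsection{Decomposition into flocks}

\begin{proof}[Proof of Theorem \ref{thm:torus}(i)]
Let $a,b,c$ be independent paths with law $\PP$, and let $\Delta_t$ be the diameter of $\{a_t,b_t,c_t\}$. By Proposition \ref{prop:triple} and Jensen's inequality, almost surely
\begin{equation}\label{paths}
\int_0^\infty\varphi(\Delta_t)\big(|\dot a-\dot b|+|\dot b-\dot c|+|\dot c-\dot a|\big)\dd t<\infty .
\end{equation}
Write $a\sim b$ if $\int_0^\infty|\dot a-\dot b|\dd t<\infty$. This is a Borel equivalence relation.

Let $\Psi(r)=\int_0^r\min(1,\varphi)$. By \eqref{paths}, $\Psi(\Delta_t)$ has finite variation, so it converges. The function $\Psi$ is strictly increasing on $[0,r_0)$. Hence either $\liminf\Delta_t\geq r_0$, or $\Delta_t$ has a limit smaller than $r_0$. In the second case $\varphi(\Delta_t)$ is eventually bounded below. Thus, for almost every triple,
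\begin{equation}\label{dichotomy}
\text{either}\quad a\sim b\sim c,\qquad\text{or}\quad\liminf_{t\to\infty}\Delta_t\geq r_0 .
\end{equation}

Let $A_1,A_2,\dots$ be the equivalence classes of positive measure, and let $A_0$ be the rest. By Fubini's theorem, almost every triple in $A_0^3$ satisfies the second alternative. Partition $\T^d$ into $k$ sets of diameter at most $\frac12\min(r_0,1)$. At each time one of them contains a part of $A_0$ of measure at least $\PP(A_0)/k$. Therefore
\[
\big(\PP(A_0)/k\big)^3\leq\PP^{\otimes3}\big(A_0^3\cap\{\Delta_t\leq\tfrac12\min(r_0,1)\}\big)\to0,
\]
and $\PP(A_0)=0$.

Pick a path $x_j\in A_j$. For $b\in A_j$, the difference $b_t-x_j(t)$ has a limit $\xi_j(b)\in\T^d$. Let $\rho^j_t$ and $\overline\rho^{\,j}$ be the images of $\PP|_{A_j}$ under $b\mapsto b_t$ and under $\xi_j$. Then \eqref{shape} follows by dominated convergence.

The functions $b\mapsto\int_T^{T+1}|\dot b-\dot x_j|\dd t$ tend to zero pointwise on $A_j$. By \eqref{energy}, the functions $b\mapsto\int_T^{T+1}|\dot b|\dd t$ are bounded in $L^2(\PP)$. Hence $\int_T^{T+1}|\dot x_j|\dd t$ is bounded, and the former functions are bounded in $L^2(A_j)$. They thus tend to zero in $L^1(A_j)$, which is \eqref{inner}.

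Let $j\neq k$, $y\in S_j$, $y'\in S_k$ and $\varepsilon>0$. Consider triples with $a,c\in A_j$ and $b\in A_k$, such that $\xi_j(a)$, $\xi_j(c)$ are within $\varepsilon$ of $y$ and $\xi_k(b)$ is within $\varepsilon$ of $y'$. They form a set of positive measure. By \eqref{dichotomy}, the lower limit in \eqref{separation} is at least $r_0-2\varepsilon$. This proves \eqref{separation}. The bound on the number of classes follows from it by comparing volumes.
\end{proof}

\begin{remark}
The same argument applies on $\R^d$. There the classes may be countably many and $A_0$ may have positive measure. The estimate used for $A_0$ then shows that its mass in a ball of fixed radius tends to zero, uniformly in the center. In the setting of Theorem \ref{thm:rare}, $V$ is constant on each class, so each flock produces an atom of $\mu$.
\end{remark}

\subsection{Velocities of the flocks}

\begin{proof}[Proof of Theorem \ref{thm:torus}(ii)]
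\emph{Step 1. Two bounds.}
Use Lemma \ref{lem:lens} with $R=\sqrt d$ and $\kappa=1$, so that $\theta(r)=r/R$ on the torus. The values of $\varphi$ beyond the diameter of $\T^d$ play no role, so we may assume $I(R)<\infty$. Apply \eqref{heavy} where $\omega>\theta(r)$, and the Cauchy--Schwarz inequality elsewhere. This gives
\begin{equation}\label{flux}
\iint\varphi(r)\,r\,|\delta v|\leq C\cT+C\sqrt D .
\end{equation}
Next, put $r_1=\min(r_0,1)$ and partition $\T^d$ into finitely many sets $Q$ of diameter at most $r_1/2$. Since $u$ is the conditional mean of $v$,
\[
\Big(\int_{x\in Q}|v-u|\Big)^2\leq\rho_t(Q)\int_{x\in Q}|v-u|^2\leq\iint_{x,x'\in Q}|\delta v|^2\leq\frac D{\varphi(r_1/2)} .
\]
Hence
\begin{equation}\label{temperature}
\int|v-u|\leq C\sqrt D .
\end{equation}
Both $\cT$ and $D$ are integrable on $(0,\infty)$. So the integrals of \eqref{flux} and \eqref{temperature} over $[T,T+1]$ tend to zero.

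\emph{Step 2. The mean velocities vary slowly.}
Let $u_j(t)=m_j^{-1}\int u\dd\rho^j_t$. These functions are bounded, by \eqref{energy}. By \eqref{inner},
\begin{equation}\label{mean}
\int_T^{T+1}\Big(|\dot x_j-u_j|+\int|u-u_j|\dd\rho^j_t\Big)\dd t\to0 .
\end{equation}
Thus there is $h\in(0,1]$ such that, for large $T$, each $x_k$ moves by at most $r_1/8$ during $[T,T+h]$. By \eqref{separation} and compactness, the sets $x_k(T)+S_k$ are at mutual distance at least $7r_1/8$ for large $T$.

Fix $j$. Choose a smooth $\chi=\chi_T:\T^d\to[0,1]$, with $|\nabla\chi|\leq C$, which equals one within distance $r_1/4$ of $x_j(T)+S_j$ and vanishes at distances greater than $r_1/2$. By \eqref{shape}, the masses
\[
\rho^j_t\{\chi\neq1\},\qquad\rho^k_t\{\chi\neq0\}\quad(k\neq j),\qquad\rho_t\{\nabla\chi\neq0\}
\]
tend to zero as $T\to\infty$, uniformly for $t\in[T,T+h]$. By \eqref{energy}, so does $\int\chi v-m_ju_j$. Inequality \eqref{entropy}, applied to the components of $\pm\chi v$, gives
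\[
\Big|\frac{\mathrm d}{\mathrm dt}\int\chi v\Big|\leq C\int_{\nabla\chi\neq0}|v|^2+C\iint\varphi(r)\,r\,|\delta v| .
\]
The integral of the right-hand side over $[T,T+h]$ tends to zero, by Lemma \ref{lem:convex} and \eqref{flux}. Hence the essential oscillation of $u_j$ on $[T,T+h]$ tends to zero.

\emph{Step 3. Convergence.}
The averages $w_j(T)=h^{-1}\int_T^{T+h}u_j\dd t$ are bounded and continuous in $T$. By \eqref{temperature}, \eqref{mean} and Step 2,
\[
W_1\Big(\frac1h\int_T^{T+h}\nu_t\dd t,\ \sum_jm_j\delta_{w_j(T)}\Big)\to0 .
\]
By Lemma \ref{lem:convex}, the first measure converges to some $\nu_\infty$. So each limit point of $w_j(T)$ is an atom of $\nu_\infty$ of mass at least $m_j$. There are finitely many such atoms, while the set of limit points is connected. Thus $w_j(T)$ has a limit $V_j$, and $\nu_\infty=\sum m_j\delta_{V_j}$.

Step 2 and \eqref{mean} now give $\int_T^{T+1}|\dot x_j-V_j|\dd t\to0$. Consequently, $x_j(T+t)-x_j(T)\to tV_j$ for every $t\in\R$. The description of the limit points follows from \eqref{shape} and \eqref{separation}.
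\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Along a suitable sequence of times, $\rho_t$ converges to a measure $\sum_j\overline\rho^{\,j}(\cdot-z_j)$ that charges every closed ball of radius $s$. The closed $s$-neighborhoods of the sets $z_j+S_j$ then cover $\T^d$. They are disjoint, by \eqref{separation}. Since $\T^d$ is connected, $n=1$.

(ii) Suppose that $V_j\neq V_k$, and follow one point of each of the two flocks in a limiting locked state. At some time one of their coordinates agrees, and their distance is then at most $\sqrt{d-1}/2$. Hence, if $r_0>\sqrt{d-1}/2$, all the $V_j$ coincide and $\nu_\infty$ is a Dirac mass. Conservation of momentum and Lemma \ref{lem:convex} give the alignment.

If $r_0\leq\sqrt{d-1}/2$, two particles at $(t,0,\dots,0)$ and $(0,\frac12,\dots,\frac12)$ never interact, and they do not align.
\end{proof}

\section{Particle approximation and passage to the limit}

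\begin{proof}[Proof of Proposition \ref{prop:limit}]
The initial positions are almost surely distinct. Since $\beta\geq1$, system \eqref{CS} then has a global smooth solution without collisions \cite{CCMP}. Theorem \ref{thm:rare} applies to it, with a constant $K_N$. By the strong laws of large numbers for averages and for $U$-statistics, almost surely $K_N\to K$ and the initial second moments converge.

By \eqref{energy}, the empirical measures of the trajectories are tight in $C([0,\infty);\R^d)$. Let $\mathbf Q$ be a limit point. For a bounded interval $J$, the functionals $\int_J|\dot X|^2\dd t$ and $\int_J|\dot X-X/\tau|^p\dd t$ are lower semicontinuous under uniform convergence, the second being understood as a total variation when $p=1$. Hence $\mathbf Q$ is concentrated on $H^1_{\rm loc}$ paths, and
\[
\|\dot X_t-X_t/\tau\|_{L^p(\mathbf Q)}\leq K\tau^{-\gamma}\qquad\text{for almost all }t .
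\]

Along the same subsequence, the empirical densities converge to the law $\rho_t$ of $X_t$. For a test field $\psi$, the functional $\int\psi(X_t,t)\cdot\dot X_t\dd t$ is continuous under uniform convergence on bounded subsets of $H^1_{\rm loc}$. So, by the energy bound, the empirical momenta converge to $\rho u$, where $u(x,t)$ is the conditional mean of $\dot X_t$ given $X_t=x$. Every limit point of the densities and momenta arises in this way.

The pair $(\rho,u)$ solves the continuity equation, and Jensen's inequality gives \eqref{hubble}. The bound on $\cW$ passes to the limit because $\one_{\{r>0\}}r^{2-\beta}$ is lower semicontinuous. The remaining assertions of Theorem \ref{thm:rare} were derived from \eqref{hubble} and the continuity equation alone.
\end{proof}

\end{document}
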